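\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{On critical autoregressive recursions and the local limit theorem on the affine group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove local limit theorems for the recursion $X_n=A_nX_{n-1}+B_n$ in the critical case $E\log A_n=0$, and for the associated random walk on the group of dilations and translations of $\R^d$. We assume only two logarithmic moments and the absence of a common fixed point, so the step distribution may be finitely supported and the translations may cancel each other. The rates of decay are $n^{-1/2}$ and $n^{-3/2}$, and the limits are expressed through the stationary laws of embedded sequences with collapses.
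\end{abstract}

\noindent{\bf AMS Subject Classification (MSC2020):} Primary 60B15; Secondary 60G50, 60H25.

\section{Introduction}

Let $(A_n,B_n)$ be i.i.d.\ with law $\mu$, where $A_n>0$ and $B_n\in\R^d$, and let $X_n=A_nX_{n-1}+B_n$. When $E\log A_n=0$, the mass of $X_n$ typically escapes to infinity. We ask how much of it remains in a compact set at time $n$, and how that part is distributed. We ask the same about the composition of $n$ random maps $x\mapsto A_jx+B_j$, whose law is the convolution power $\mu^{*n}$. These questions arise in several areas:
\begin{itemize}
\item {\bf Random walks on Lie groups.} Local limit theorems that require no density are known on $\R^d$ \cite{Stone}, for Euclidean isometries \cite{Varju} and on nilpotent groups \cite{BB}. The affine group of the line is the smallest connected Lie group of exponential growth, and thus the first test case beyond these.
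\item {\bf Time series.} The recursion is the autoregressive model with a random coefficient, and $E\log A_n=0$ is the boundary of its region of stationarity \cite{BDM}. Here the innovations $B_n$ naturally take both signs.
\item {\bf Storage and growth-collapse models.} If $A_n\le1$, each step keeps a random proportion of the content and the model is stable under mild conditions; see \cite{BKP}. In the critical case, proportional losses are balanced by proportional gains.
\end{itemize}

Babillot, Bougerol and Elie \cite{BBE} showed that the critical recursion has an infinite invariant measure which is unique up to a constant. For recent work on recurrence, local contraction and the tails of this measure, see \cite{AI,ABP,GMX}. Local theorems for special densities on solvable groups are due to Bougerol \cite{Bougerol}, and estimates for symmetric densities to Varopoulos \cite{Varopoulos}.

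The work closest to ours is that of Le Page and Peign\'e \cite{LPP}. They proved that $n^{3/2}\mu^{*n}$, and $\sqrt n$ times the law of $X_n$, have nonzero limits. They assume exponential moments, and in addition either that $\mu$ has a sufficiently integrable density or that the translations lie in the positive orthant. Each of these hypotheses prevents large terms in $X_n$ from cancelling too often. To our knowledge, it has remained open whether the theorems hold without them, even for the uniform law on the four maps $2x$, $x/2$, $x+1$, $x-1$.

Our {\em goal} is to settle this question. We assume only that $\log A_n$ and $\log^+|B_n|$ are square integrable, that $\sigma^2=E(\log A_n)^2>0$, and that the maps have no common fixed point. With $\kappa=\sqrt{2/(\pi\sigma^2)}$, the {\em main results} are:
\begin{itemize}
\item For every starting point and every continuous $f$ with compact support, $\sqrt n\,Ef(X_n)\to\kappa\int f\,d\nu$, where $\nu$ is an explicitly normalized invariant measure (Theorem~\ref{thm:chain}).
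\item If $\log A_n$ is nonlattice then, with $\check\nu$ the invariant measure of the inverse maps,
\[
n^{3/2}\int f\,d\mu^{*n}\ \to\ \frac{\kappa}{\sigma^2}\iiint f(e^s,x-e^sy)\,\nu(dx)\,\check\nu(dy)\,ds .
\]
In the lattice case, $ds$ is replaced by a counting measure (Theorem~\ref{thm:group}).
\item Walks that are not centered are covered by a change of measure. The exponent $2$ in the moment condition on $\log^+|B_n|$ cannot be lowered (Section~\ref{sec:ex}).
\end{itemize}

Part of our argument resembles the way in which Boxma, Kella and Perry \cite{BKP} analyze reflected L\'evy processes with collapse. They pass to a Lindley-type recursion, reverse time, and use the Wiener--Hopf factorization to split the state into independent parts, the initial state being erased by a product of random proportions. Our recursion has no external collapses. Their role is taken by the zeros of the Lindley process $W_n$ driven by $\log A_n$, and we first find the asymptotics on the event that $W_n$ is bounded. Ladder epochs and the factorization were already used for the affine group in \cite{BBE,LPP}, and our treatment of the two ends of a conditioned path is modelled on \cite{ABKV}.

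The remaining difficulty is that $X_n$ may be small although $W_n$ is large. We handle it by interchanging two consecutive maps after each of a sequence of record times. This leaves the records unchanged and moves the end point by a lacunary sum. The idea of changing increments at times whose position is unaffected by the change is related to the pivotal times of Gou\"ezel \cite{Gouezel}.

\begin{remark}
Several variants are not treated here. (i)~The linear parts could include rotations; our interchange argument needs them to commute. (ii)~Diagonal matrices in place of $A_n$ lead to random walks in cones, cf.\ \cite{LPP2,PPS}. (iii)~If $\log A_n$ has infinite variance, other rates are to be expected.
\end{remark}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:lindley} collects the estimates for the Lindley process. Section~\ref{sec:barrier} finds the limits when this process is bounded and describes them in terms of collapses. Section~\ref{sec:large} shows that its large values can be neglected. The two theorems follow in Section~\ref{sec:llt}, and Section~\ref{sec:ex} contains examples.

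\section{The general model}\label{sec:model}

We write $x^+=\max(x,0)$, $|\cdot|$ for the Euclidean norm, and $\nu(f)$ for $\int f\,d\nu$. The symbol $\sim$ stands for equality in distribution, and $\approx$ means that the ratio tends to one. A Radon measure is one that is finite on compact sets, and $C_c$ denotes the continuous functions with compact support. Constants $C$ may change from line to line and never depend on time indices.

Let $G=(0,\infty)\times\R^d$, where $(a,b)$ is the map $x\mapsto ax+b$, so that $(a,b)(a',b')=(aa',b+ab')$. Let $g=(A,B)$ and $g_j=(A_j,B_j)$, $j\ge1$, be i.i.d.\ with law $\mu$, and put $\xi=\log A$, $\xi_j=\log A_j$. Up to Section~\ref{sec:ex} we assume:
\begin{enumerate}
\item[(A1)] $E\xi=0$ and $0<\sigma^2=E\xi^2<\infty$;
\item[(A2)] $E(\log^+|B|)^2<\infty$;
\item[(A3)] $P(Ax+B=x)<1$ for every $x\in\R^d$.
\end{enumerate}
The variables $A$ and $B$ may be dependent. If (A3) fails, the walk lives on a commutative subgroup and the classical theory applies. The law $\check\mu$ of $g^{-1}=(1/A,-B/A)$ also satisfies (A1)--(A3). Objects built from $\check\mu$ will carry a check.

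Let $X^x_n=g_n\cdots g_1x$ be the recursion started at $x$. With $S_0=0$, define
\[
S_n=\sum_{j=1}^n\xi_j,\qquad \bar S_n=\max_{0\le j\le n}S_j,\qquad Y_n=\sum_{j=1}^ne^{S_{j-1}}B_j .
\]
Then $g_1\cdots g_n=(e^{S_n},Y_n)$ has law $\mu^{*n}$. The Lindley recursion
\[
W_0=0,\qquad W_n=(W_{n-1}+\xi_n)^+
\]
has the solution $W_n=\max_{0\le j\le n}(S_n-S_j)$, so $e^{W_n}$ is the largest of the coefficients of $x,B_1,\dots,B_n$ in $X_n^x$. Reversing the order of the first $n$ steps gives
\begin{equation}\label{eq:rev}
(X^x_n,W_n)\sim(e^{S_n}x+Y_n,\bar S_n).
\end{equation}

Call $\xi$ lattice if $\xi\in c+h\mathbb Z$ a.s.\ for some $c\in\R$ and $h>0$. In that case take $h$ maximal, and let $m_n$ be $h$ times the counting measure on $nc+h\mathbb Z$. Otherwise let $m_n$ be Lebesgue measure. The measures $m_n$ are uniformly bounded on compact sets, and translation by $S_k$ a.s.\ carries $m_{n-k}$ to $m_n$. Since rotations of the circle are recurrent,
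\begin{equation}\label{eq:recur}
\text{for each $n$ there are $n_i\to\infty$ with $m_{n_i}(\phi)\to m_n(\phi)$ for all $\phi\in C_c(\R)$.}
\end{equation}
By a {\em test function} we mean a bounded function on $\R$ with compact support and finitely many discontinuities. The local limit theorems of Gnedenko \cite[XV.5]{Feller} and Stone \cite{Stone} give, for every test function $\phi$,
\begin{equation}\label{eq:stone}
\sigma\sqrt{2\pi n}\,E\phi(S_n)-m_n(\phi)\to0,\qquad \sup_xP(x\le S_n\le x+1)\le \frac{C}{\sqrt{n+1}} .
\end{equation}

\section{The Lindley recursion of the multipliers}\label{sec:lindley}

The results of this section are essentially known; see \cite{Iglehart,Kozlov,LPP,VW}. We give proofs because we need the constants, and a version that covers all lattice laws. Let $\alpha_0=\beta_0$ be the unit mass at $0$, and for $n\ge1$ put
\[
\alpha_n(du)=P(S_1,\dots,S_n>0,\ S_n\in du),\qquad
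\beta_n(dv)=P(S_1,\dots,S_n\le0,\ S_n\in dv).
\]
Splitting the path at its first maximum and reversing the first piece yields
\begin{equation}\label{eq:WH}
P(\bar S_n\in du,\ S_n-\bar S_n\in dv)=\sum_{k=0}^n\alpha_k(du)\beta_{n-k}(dv).
\end{equation}
At an independent geometric time, \eqref{eq:WH} says that the reflected walk and its regulator are independent. This is the discrete form of the decomposition used in \cite{BKP}.

We need three classical facts \cite[Chapters XII and XVIII]{Feller}. First, $\alpha=\sum_n\alpha_n$ and $\beta=\sum_n\beta_n$ are the renewal measures of the strict ascending and the weak descending ladder heights. In particular, they are uniformly bounded on unit intervals. The ladder heights have finite means $\gamma_+$ and $-\gamma_-$, with $\gamma_+\gamma_-=\sigma^2/2$. Second,
\begin{equation}\label{eq:SA}
\beta_n(\R)\approx\kappa\gamma_+n^{-1/2},\qquad \kappa=\sqrt{2/(\pi\sigma^2)} .
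\end{equation}
Third, the Spitzer--Baxter identity, differentiated in its time variable, reads
\begin{equation}\label{eq:SB}
n\,\alpha_n(\phi)=\sum_{i=0}^{n-1}\int E[\phi(u+S_{n-i});\,S_{n-i}>0]\,\alpha_i(du).
\end{equation}
The same holds for $\beta_n$, with the condition $S_{n-i}\le0$.

Define $V(x)=\gamma_+\alpha[0,x]$ and $\check V(x)=\gamma_-\beta[-x,0]$ for $x\ge0$, and let both vanish for $x<0$. Both are asymptotic to $x$ as $x\to\infty$. The renewal measures of weak and strict ladder heights are proportional, so $\check V$ is indeed the function $V$ of the walk $-S$. Put
\[
p_n(x,y)=P(\bar S_n\le x,\ y\le x-S_n\le y+1).
\]

\begin{lemma}\label{lem:bounds}
There is a constant $C$ such that, for all $n\ge0$ and $x,y\ge0$,
\begin{enumerate}
\item[(a)] $P(\bar S_n\le x)\le C(1+x)(n+1)^{-1/2}$;
\item[(b)] $p_n(x,y)\le C(1+x)\min\{(1+y)(n+1)^{-3/2},\,(n+1)^{-1}\}$;
\item[(c)] $\sum_{n\ge0}p_n(x,y)\le C(1+x)$.
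\end{enumerate}
\end{lemma}

\begin{proof}
The first passage time $T$ above $x$ is a sum of increments of ladder epochs, and the mean number of summands is $\alpha[0,x]$. By Wald's identity and \eqref{eq:SA},
\[
E\min(T,n+1)\le\alpha[0,x]\sum_{j\le n}\beta_j(\R)\le C(1+x)\sqrt{n+1},
\]
and (a) follows by Markov's inequality.

For (b), cut the path into three pieces of nearly equal length. The first piece stays at or below $x$. The last, read backwards, is a copy of $-S$ that stays at or below $y+1$. Given these two, the sum of the middle piece must lie in a unit interval. Now use (a) and \eqref{eq:stone}. Ignoring the condition on the last piece gives the second bound.

Finally, by \eqref{eq:WH} the sum in (c) equals $\int_{[0,x]}\beta[x-u-y-1,x-u-y]\,\alpha(du)$.
\end{proof}

By (b), applied to $S$ and to $-S$, both $\alpha_k$ and $\beta_k$ give mass $O((k+1)^{-3/2})$ to any bounded set. We shall combine this with the elementary bounds, for $K\ge1$,
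\begin{equation}\label{eq:conv}
\begin{split}
n^{1/2}\sum_{k=K}^{n}(k+1)^{-3/2}(n-k+1)^{-1/2}&\le C(K^{-1/2}+n^{-1/2}),\\
n^{3/2}\sum_{k=K}^{n-K}(k+1)^{-3/2}(n-k+1)^{-3/2}&\le CK^{-1/2}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:asym}
For every $x\ge0$ and every test function $\phi$, as $n\to\infty$,
\begin{gather}
\sqrt n\,P(\bar S_n\le x)\to\kappa V(x),\label{eq:as1}\\
n^{3/2}E[\phi(S_n);\bar S_n\le x]-\frac{\kappa}{\sigma^2}V(x)\int\phi(s)\check V(x-s)\,m_n(ds)\to0 .\label{eq:as2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:WH}, $P(\bar S_n\le x)=\sum_k\alpha_k[0,x]\beta_{n-k}(\R)$. So \eqref{eq:as1} follows from \eqref{eq:SA} and \eqref{eq:conv}.

Next, multiply \eqref{eq:SB} by $\sigma\sqrt{2\pi n}$. Only $u$ in a bounded set contribute. For fixed $i$, \eqref{eq:stone} and bounded convergence show that the $i$th term differs by $o(1)$ from $\int\alpha_i(du)\int_{s>u}\phi(s)\,m_n(ds)$. By \eqref{eq:stone} and \eqref{eq:conv}, the terms with $i\ge K$ add up to $O(K^{-1/2})+o(1)$. The same argument applies to $\beta_n$. Hence
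\begin{equation}\label{eq:ab}
\begin{split}
\sigma\sqrt{2\pi}\,n^{3/2}\alpha_n(\phi)-\int\phi(s)\,\alpha[0,s)\,m_n(ds)&\to0,\\
\sigma\sqrt{2\pi}\,n^{3/2}\beta_n(\phi)-\int\phi(s)\,\beta[s,0]\,m_n(ds)&\to0 .
\end{split}
\end{equation}

By \eqref{eq:WH}, the expectation in \eqref{eq:as2} equals
\[
\sum_{k=0}^n\iint\phi(u+v)1\{u\le x\}\,\alpha_k(du)\beta_{n-k}(dv),
\]
where $u$ and $v$ range over bounded sets. The terms with $K\le k\le n-K$ are controlled by \eqref{eq:conv}. For fixed $k$ we apply \eqref{eq:ab} to $\beta_{n-k}$, and for fixed $n-k$ to $\alpha_k$. Letting $K\to\infty$, we find that $\sigma\sqrt{2\pi}\,n^{3/2}$ times the expectation differs by $o(1)$ from the integral, with respect to $\phi(s)m_n(ds)$, of
\[
(\alpha\otimes\beta)\{u\le x,\ u+v\ge s\}+(\alpha\otimes\beta)\{v\ge s-x,\ u+v<s\}.
\]
These two sets form a partition of $\{u\le x,\ v\ge s-x\}$, whose measure is $V(x)\check V(x-s)/(\gamma_+\gamma_-)$. Since $\sigma\sqrt{2\pi}\,\gamma_+\gamma_-=\sigma^2/\kappa$, this proves \eqref{eq:as2}.
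\end{proof}

Conditioning on the first step in \eqref{eq:as1}, with Lemma~\ref{lem:bounds}(a) for domination, gives $V(x)=EV(x-\xi)$ for $x\ge0$.

\section{The case where the Lindley process is bounded}\label{sec:barrier}

For $M\ge0$, the sequence $V(M-S_k)1\{\bar S_k\le M\}$ is a martingale. Hence there is a measure $Q_M$ on $G^{\mathbb N}$, of total mass $V(M)$, such that
\begin{equation}\label{eq:Q}
Q_M[F(g_1,\dots,g_k)]=E[F(g_1,\dots,g_k)V(M-S_k);\ \bar S_k\le M]
\end{equation}
for every $k$ and every bounded measurable $F$. Put $Q_M=0$ for $M<0$. The densities in \eqref{eq:Q} increase with $M$, and therefore so does $Q_M$.

We first show that, below the barrier $M$, only the terms near the ends of the sum $Y_n$ matter. Let $Z_j=\min(1,e^{S_{j-1}}|B_j|)$.

\begin{lemma}\label{lem:small}
For $M\ge0$ and $r>0$ we have $\sum_jQ_M[Z_j]<\infty$, and
\begin{gather}
\lim_{k\to\infty}\limsup_{n\to\infty}\ n^{1/2}\sum_{k<j\le n}E[Z_j;\ \bar S_n\le M]=0,\label{eq:sm1}\\
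\lim_{k\to\infty}\limsup_{n\to\infty}\ n^{3/2}\sum_{k<j\le n-k}E[Z_j;\ \bar S_n\le M,\ |S_n|\le r]=0.\label{eq:sm2}
\end{gather}
\end{lemma}

\begin{proof}
Constants may depend on $M$ and $r$. For $y=0,1,\dots$ put $\theta_y=E[(2+y+|\xi|)\min(1,e^{-y}|B|)]$. Then
\[
\sum_y\theta_y\le CE[(1+\log^+|B|)(1+\log^+|B|+|\xi|)]<\infty .
\]
Distinguishing cases according to the integer part of $M-S_{j-1}$, we get
\[
z_j:=E[Z_j(1+M-S_j);\ \bar S_j\le M]\le e^M\sum_yp_{j-1}(M,y)\theta_y .
\]
Lemma~\ref{lem:bounds}(c) gives $\sum_jz_j<\infty$. This proves the first claim, because $Q_M[Z_j]\le Cz_j$. Lemma~\ref{lem:bounds}(b) and dominated convergence give
\[
jz_j\le C\sum_y\theta_y\min\{1,(1+y)j^{-1/2}\}\to0 .
\]

By the Markov property at time $j$ and Lemma~\ref{lem:bounds}(a), the $j$th expectation in \eqref{eq:sm1} is at most $Cz_j(n-j+1)^{-1/2}$. So $n^{1/2}$ times the sum is at most $C\sum_{j>k}z_j+C\sup_{j>n/2}jz_j$, which proves \eqref{eq:sm1}.

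Likewise, by Lemma~\ref{lem:bounds}(b), the $j$th expectation in \eqref{eq:sm2} is at most $Cz_j(n-j+1)^{-3/2}$. This takes care of the terms with $j\le n/2+1$. For the others we read the path backwards. The steps $\check g_i=g_{n+1-i}^{-1}$ are i.i.d.\ with law $\check\mu$, and
\begin{equation}\label{eq:back}
\check S_i=S_{n-i}-S_n,\qquad e^{S_{j-1}}B_j=-e^{S_n}e^{\check S_{i-1}}\check B_i\quad\text{for } i=n+1-j .
\end{equation}
On the event in \eqref{eq:sm2} we thus have $\max_{i\le n}\check S_i\le M+r$, $|\check S_n|\le r$ and $Z_j\le e^r\check Z_i$. So the previous bound, applied to $\check\mu$, covers the remaining terms.
\end{proof}

By Lemma~\ref{lem:small}, the series $Y_\infty=\sum_je^{S_{j-1}}B_j$ converges $Q_M$-almost everywhere. Define
\[
\nu_M=Q_M(Y_\infty\in\cdot\,),\qquad \nu=\lim_{M\uparrow\infty}\nu_M ,
\]
the limit being increasing. Since $\nu_M(\R^d)=V(M)$, the measure $\nu$ has infinite mass. Conditioning on $g_1$ in \eqref{eq:Q} gives $\nu_M(f)=E\int f(Ay+B)\,\nu_{M-\xi}(dy)$ for $f\ge0$ and $M\ge0$. By monotone convergence $\nu$ is invariant:
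\[
\nu(f)=E\int f(Ay+B)\,\nu(dy).
\]
In the same way, $\check\mu$ defines $\check Q_M$, $\check\nu_M$ and $\check\nu$.

\begin{lemma}\label{lem:barrier}
Let $M\ge0$. For every $x\in\R^d$ and every bounded continuous $f$ on $\R^d$,
\begin{equation}\label{eq:bar1}
\sqrt n\,E[f(X^x_n);\ W_n\le M]\to\kappa\,\nu_M(f).
\end{equation}
For every $f\in C_c(G)$,
\begin{equation}\label{eq:bar2}
n^{3/2}E[f(e^{S_n},Y_n);\bar S_n\le M]-\frac{\kappa}{\sigma^2}\iiint f(e^s,x-e^sy)\,\nu_M(dx)\check\nu_{M-s}(dy)m_n(ds)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Since \eqref{eq:bar1} asserts weak convergence of finite measures, we may take $f$ bounded and Lipschitz. By \eqref{eq:rev}, the expectation equals $E[f(e^{S_n}x+Y_n);\bar S_n\le M]$. Lemma~\ref{lem:bounds}(b) gives $E[e^{S_n};\bar S_n\le M]=O(n^{-3/2})$. Together with \eqref{eq:sm1}, this lets us replace $e^{S_n}x+Y_n$ by $Y_k$, with an error that vanishes as $n\to\infty$ and then $k\to\infty$. By the Markov property and \eqref{eq:as1}, with Lemma~\ref{lem:bounds}(a) for domination,
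\[
\sqrt n\,E[f(Y_k);\bar S_n\le M]\to\kappa E[f(Y_k)V(M-S_k);\bar S_k\le M]=\kappa\,Q_M[f(Y_k)] .
\]
Letting $k\to\infty$ proves \eqref{eq:bar1}.

For \eqref{eq:bar2}, choose $r$ such that $f(a,b)=0$ when $|\log a|>r$. By Lemma~\ref{lem:bounds}(b), $P(\bar S_n\le M,|S_n|\le r)=O(n^{-3/2})$, so by uniform approximation we may again take $f$ Lipschitz. In the notation \eqref{eq:back}, for $n>2k$,
\[
Y_n=Y_k-e^{S_n}\check Y_k+\sum_{k<j\le n-k}e^{S_{j-1}}B_j ,
\]
and by \eqref{eq:sm2} the last sum may be dropped, in the same sense as before.

Condition on $g_1,\dots,g_k$ and $\check g_1,\dots,\check g_k$, whose joint law does not depend on $n$. On $\{\bar S_k\le M\}$, apply \eqref{eq:as2} to the middle $n-2k$ steps, with the barrier $M-S_k$ and the test function
\[
\phi(t)=f(e^s,Y_k-e^s\check Y_k)\,1\Big\{\max_{i\le k}\check S_i\le M-s\Big\},\qquad s=t+S_k-\check S_k .
\]
The substitution $t\mapsto s$ carries $m_{n-2k}$ to $m_n$, and the weight in \eqref{eq:as2} becomes $V(M-S_k)\check V(M-s-\check S_k)$. By Lemma~\ref{lem:bounds}(b), both terms in \eqref{eq:as2} are dominated by $C(1+|S_k|)(1+|\check S_k|)$. Therefore $n^{3/2}E[f(e^{S_n},Y_k-e^{S_n}\check Y_k);\bar S_n\le M]$ differs by $o(1)$ from
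\[
\frac{\kappa}{\sigma^2}\int (Q_M\otimes\check Q_{M-s})[f(e^s,Y_k-e^s\check Y_k)]\,m_n(ds).
\]
As $k\to\infty$, the integrand converges to $\iint f(e^s,x-e^sy)\,\nu_M(dx)\check\nu_{M-s}(dy)$. The convergence is uniform in $|s|\le r$, because $\check Q_{M-s}\le\check Q_{M+r}$. This proves \eqref{eq:bar2}.
\end{proof}

We now describe $\nu$ in terms of collapses. Let $\tau=\tau_1<\tau_2<\cdots$ be the times $n\ge1$ at which $W_n=0$, and let $\tau_0=0$. The sequence $\zeta_i=X^x_{\tau_i}$ satisfies
\begin{equation}\label{eq:collapse}
\zeta_i=U_i\zeta_{i-1}+J_i,\qquad U_i=\exp(S_{\tau_i}-S_{\tau_{i-1}})\in(0,1],
\end{equation}
where the pairs $(U_i,J_i)$ are i.i.d.\ and $P(U_i=1)<1$. Thus, from one zero of $W$ to the next, the state collapses to a random proportion of itself and receives a fresh input.

\begin{lemma}\label{lem:collapse}
The probability measure $\eta=\nu_0/\gamma_+$ is the unique stationary law of \eqref{eq:collapse}, and for measurable $f\ge0$,
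\begin{equation}\label{eq:nu}
\nu(f)=\gamma_+\int E\sum_{n=0}^{\tau-1}f(X^y_n)\,\eta(dy).
\end{equation}
\end{lemma}

\begin{proof}
The total mass of $\nu_0$ is $V(0)=\gamma_+$. Let $f\ge0$ be bounded and continuous, and put $f_k(y)=E[f(X^y_k);\tau>k,S_k\le M]$. Splitting at the last zero of $W$ in $[0,n]$ gives
\[
E[f(X^x_n);W_n\le M]=\sum_{k=0}^nE[f_k(X^x_{n-k});W_{n-k}=0].
\]
The functions $f_k$ are continuous and bounded by $C(k+1)^{-3/2}$. So \eqref{eq:bar1} and \eqref{eq:conv} give $\nu_M(f)=\sum_k\nu_0(f_k)$. This identity of finite measures extends to all measurable $f\ge0$, and \eqref{eq:nu} follows as $M\to\infty$.

Next, split $E[f(X^x_n);W_n=0]$ at the last zero before $n$. By \eqref{eq:bar1} and Fatou's lemma, $\nu_0(f)\ge\int Ef(X^y_\tau)\,\nu_0(dy)$. The same inequality for $\sup f-f$ shows that equality holds, so $\eta$ is stationary. It is unique because the difference of two solutions of \eqref{eq:collapse} is their initial difference times $U_1\cdots U_i$, which tends to zero a.s.
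\end{proof}

\section{The case where the Lindley process is large}\label{sec:large}

If $\bar S_n$ is large, $Y_n$ can be small only through cancellation. The next lemma shows that this is rare, on the scales $n^{-1/2}$ and $n^{-3/2}$. It takes the place of the density and positivity assumptions of \cite{LPP}, and it is the only point where (A3) is used.

\begin{lemma}\label{lem:cancel}
For every $r>0$,
\begin{gather*}
\lim_{M\to\infty}\ \sup_{n\ge1}\ \sup_{x\in\R^d}\ n^{1/2}P(|e^{S_n}x+Y_n|\le r,\ \bar S_n>M)=0,\\
\lim_{M\to\infty}\ \sup_{n\ge1}\ n^{3/2}P(|Y_n|\le r,\ |S_n|\le r,\ \bar S_n>M)=0 .
\end{gather*}
\end{lemma}

\begin{proof}
We prove both statements together. For the first let $I=\R$ and $\lambda=1/2$. For the second let $I=[-r,r]$, $\lambda=3/2$ and $x=0$.

\smallskip
{\em Step 1: good pairs and blocks.} The products $g_1g_2$ and $g_2g_1$ have the same multiplier, and their translations differ by
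\[
D(g_1,g_2)=(B_1+A_1B_2)-(B_2+A_2B_1).
\]
Suppose that $D=0$ a.s. By Fubini's theorem there is then some $(a,b)$ with $a\ne1$ and $(1-a)B=(1-A)b$ a.s. But then $b/(1-a)$ is a common fixed point, contrary to (A3). So we can fix $L>0$ such that, with positive probability,
\[
|\xi_1|\le L,\qquad|\xi_2|\le L,\qquad e^{-L}\le|D(g_1,g_2)|\le e^L .
\]
Call such a pair {\em good}. This property does not depend on the order of the pair.

Let $\Lambda=2L+2$, $T_0=0$, and
\[
T_i=\min\{j>T_{i-1}:\ S_j>S_{T_{i-1}}+\Lambda\}.
\]
The blocks $(g_{T_{i-1}+1},\dots,g_{T_i})$ are i.i.d. Write $t_i=T_i-T_{i-1}$ for their lengths and $H_i=S_{T_i}-S_{T_{i-1}}$ for their heights. By Wald's identity $EH_1=V(\Lambda)<\infty$. Call block $i$ good if $(g_{T_{i-1}+1},g_{T_{i-1}+2})$ is a good pair. Since $2L<\Lambda$, a good block has length at least three. Put $w_i=1/2$ if block $i$ is good and $w_i=1$ otherwise, so that $q=Ew_1<1$.

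Take $M>\Lambda$ and define
\[
\mathcal E_K=\{T_K\le n<T_{K+1},\ S_{T_K}>M-\Lambda,\ S_n\in I\},\qquad K\ge1 .
\]
On $\{T_K\le n<T_{K+1}\}$ we have $\bar S_n\le S_{T_K}+\Lambda$. Hence the events $\mathcal E_K$ cover $\{\bar S_n>M,\ S_n\in I\}$.

\smallskip
{\em Step 2: interchanges.} Consider the operation that interchanges the first two entries of a block if it is good, and does nothing otherwise. It preserves the length, the height and the goodness of the block. It also preserves the law of the block, because the set of good pairs is symmetric and the rest of the block depends on the pair only through the sum of its two log-multipliers.

For $\epsilon\in\{0,1\}^K$, apply the operation to the blocks $i\le K$ with $\epsilon_i=1$. This preserves the law of the whole sequence and the event $\mathcal E_K$. On $\mathcal E_K$ it leaves $S_n$ unchanged and turns $Y_n$ into
\[
Y_n-\sum_{i\le K,\ i\text{ good}}\epsilon_iv_i,\qquad v_i=e^{S_{T_{i-1}}}D(g_{T_{i-1}+1},g_{T_{i-1}+2}).
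\]
All heights exceed $\Lambda$. So for every good $i$ we have $|v_i|\ge e^{-L}$ and
\[
\sum_{l<i,\ l\text{ good}}|v_l|\le|v_i|\,e^{2L}\sum_{j\ge1}e^{-j\Lambda}\le\tfrac12|v_i| .
\]
Looking at the largest index at which two subsets differ, we see that distinct subsets of the good $v_i$ have sums at distance at least $e^{-L}/2$. A ball of radius $r$ therefore contains at most $C$ of these sums, where $C$ depends only on $r$, $L$ and $d$. Averaging over $\epsilon$ gives
\begin{equation}\label{eq:swap}
P(|e^{S_n}x+Y_n|\le r,\ \mathcal E_K)\le C\,E[w_1\cdots w_K;\ \mathcal E_K].
\end{equation}

\smallskip
{\em Step 3: one piece is long.} For $y\ge0$ let
\[
\pi_m(y)=P(\bar S_m\le\Lambda,\ S_m\in I-[y,y+1]),
\]
with $\pi_m=0$ for $m<0$. Given the first $K$ blocks, the probability of $\{T_K\le n<T_{K+1},\,S_n\in I\}$ depends only on $(T_K,S_{T_K})$. It is at most $\pi_{n-T_K}(y)$ whenever $S_{T_K}\in[y,y+1]$. By Lemma~\ref{lem:bounds},
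\begin{equation}\label{eq:pi}
\pi_m(y)\le C(1+y)(m+1)^{-\lambda},\qquad\text{and}\qquad\sum_m\pi_m(y)\le C\quad\text{if $I$ is bounded.}
\end{equation}
Distinguishing cases according to the integer part $y$ of $\Lambda-S_{k-1}$, Lemma~\ref{lem:bounds}(b) also gives, for $k\ge1$ and $j=0,1,\dots$,
\begin{equation}\label{eq:block}
\begin{split}
&P(t_1=k,\ j<H_1-\Lambda\le j+1)\le Ck^{-3/2}\omega_j,\\
&\text{where}\quad\omega_j=\sum_{y\ge0}(1+y)P(y+j<\xi\le y+j+2).
\end{split}
\end{equation}
Here $\sum_j\omega_j\le2\sum_y(1+y)P(\xi>y)<\infty$ by (A1).

On $\mathcal E_K$, one of the numbers $t_1,\dots,t_K,n-T_K$ is at least $n'=n/(K+1)$. By \eqref{eq:pi}, the case $n-T_K\ge n'$ contributes to the expectation in \eqref{eq:swap} at most
\begin{equation}\label{eq:caseA}
C(n')^{-\lambda}\,E[w_1\cdots w_K(1+S_{T_K});\ S_{T_K}>M-\Lambda].
\end{equation}
By symmetry, the other $K$ cases together contribute at most $K$ times the case $t_K\ge n'$. There we use $w_K\le1$, condition on the first $K-1$ blocks, and apply \eqref{eq:block} to block $K$. For each $j$, with $y=S_{T_{K-1}}+\Lambda+j$, we are left with
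\[
\sum_{k\ge n'}k^{-3/2}\,\pi_{n-T_{K-1}-k}(y)\le C(n')^{-\lambda}.
\]
For $I=\R$ this bound follows from $\pi_m\le1$. For bounded $I$ it follows from $k^{-3/2}\le(n')^{-3/2}$ and the second part of \eqref{eq:pi}. Thus these cases contribute at most
\begin{equation}\label{eq:caseB}
CK(n')^{-\lambda}\sum_j\omega_j\,E[w_1\cdots w_{K-1};\ S_{T_{K-1}}>M-2\Lambda-j-1].
\end{equation}

After multiplication by $n^\lambda$, the bounds \eqref{eq:caseA} and \eqref{eq:caseB} depend on neither $n$ nor $x$. Both are at most $C(K+1)^{5/2}q^{K-1}$, because the blocks are independent, $EH_1<\infty$ and $\sum_j\omega_j<\infty$. For fixed $K$, both tend to zero as $M\to\infty$. Summing \eqref{eq:swap} over $K$ and using dominated convergence completes the proof.
\end{proof}

\section{The local limit theorems}\label{sec:llt}

Recall that $\kappa=\sqrt{2/(\pi\sigma^2)}$, that $\nu$ is given by \eqref{eq:nu}, and that $\check\nu$ is the corresponding measure for the inverse maps.

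\begin{theorem}\label{thm:chain}
Assume (A1)--(A3). Then $\nu$ is an invariant Radon measure of infinite mass, and for every $x\in\R^d$ and $f\in C_c(\R^d)$,
\[
\lim_{n\to\infty}\sqrt n\,Ef(X^x_n)=\kappa\,\nu(f).
\]
\end{theorem}

\begin{proof}
We may take $f\ge0$. By \eqref{eq:rev}, \eqref{eq:bar1} and Lemma~\ref{lem:cancel}, there are numbers $\varepsilon(M)\to0$ such that, for all large $M$,
\[
\kappa\nu_M(f)\le\liminf_n\sqrt n\,Ef(X^x_n)\le\limsup_n\sqrt n\,Ef(X^x_n)\le\kappa\nu_M(f)+\varepsilon(M).
\]
In particular, $\nu_M(f)$ is bounded in $M$, so $\nu(f)<\infty$. Now let $M\to\infty$.
\end{proof}

\begin{theorem}\label{thm:group}
Assume (A1)--(A3). Then
\begin{equation}\label{eq:limit}
\Gamma_n(f)=\frac{\kappa}{\sigma^2}\iiint f(e^s,x-e^sy)\,\nu(dx)\,\check\nu(dy)\,m_n(ds)
\end{equation}
defines Radon measures on $G$. They are bounded above on every compact set, and bounded away from zero on some compact set, uniformly in $n$. For every $f\in C_c(G)$,
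\[
\lim_{n\to\infty}\big(n^{3/2}\mu^{*n}(f)-\Gamma_n(f)\big)=0 .
\]
In particular, if $\xi$ is nonlattice, or if it is lattice with $c\in h\mathbb Z$, then $\Gamma_n$ does not depend on $n$ and $n^{3/2}\mu^{*n}$ converges vaguely to a nonzero Radon measure.
\end{theorem}

\begin{proof}
Let $f\ge0$ vanish outside $\{|\log a|\le r,\ |b|\le r\}$. Put $F_n=n^{3/2}\mu^{*n}(f)$ and
\[
\Psi_M(s)=\frac{\kappa}{\sigma^2}\iint f(e^s,x-e^sy)\,\nu_M(dx)\,\check\nu_M(dy).
\]
Then $\Psi_M\in C_c(\R)$, and $m_n(\Psi_M)$ increases to $\Gamma_n(f)$ as $M\to\infty$. For $|s|\le r$,
\[
\nu_{M-r}\otimes\check\nu_{M-r}\ \le\ \nu_M\otimes\check\nu_{M-s}\ \le\ \nu_{M+r}\otimes\check\nu_{M+r}.
\]
We use \eqref{eq:bar2} with the barrier $M+r$ for a lower bound on $F_n$. For an upper bound we use it with the barrier $M-r$, together with Lemma~\ref{lem:cancel}. This gives numbers $\varepsilon(M)\to0$ such that, for all large $M$,
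\begin{equation}\label{eq:sand}
0\le\liminf_n\big(F_n-m_n(\Psi_M)\big)\le\limsup_n\big(F_n-m_n(\Psi_M)\big)\le\varepsilon(M).
\end{equation}
Hence $\limsup_nm_n(\Psi_{M'}-\Psi_M)\le\varepsilon(M)$ for all $M'>M$. By \eqref{eq:recur}, it follows that $m_n(\Psi_{M'}-\Psi_M)\le\varepsilon(M)$ for every $n$. Letting $M'\to\infty$, we obtain
\[
0\le\Gamma_n(f)-m_n(\Psi_M)\le\varepsilon(M)\qquad\text{for every }n .
\]
So $\sup_n\Gamma_n(f)<\infty$, and \eqref{eq:sand} gives $\limsup_n|F_n-\Gamma_n(f)|\le\varepsilon(M)$, which is arbitrarily small.

Finally, $\nu_0$ and $\check\nu_0$ are nonzero, and $m_n$ gives mass at least one to a sufficiently long interval that does not depend on $n$. Thus $\inf_n\Gamma_n(f)>0$ as soon as $f\ge1$ on a sufficiently large compact set.
\end{proof}

\begin{remark}
The element $(e^s,x-e^sy)$ is the map with slope $e^s$ that sends $y$ to $x$. Formula \eqref{eq:limit} says that $x$, $y$ and $s$ are chosen independently: $x$ is produced by the first steps of the walk and $y$ by the last ones. Since $\nu$ and $\check\nu$ both have infinite mass, the local finiteness of \eqref{eq:limit} is part of the conclusion.
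\end{remark}

\begin{remark}
Under logarithmic moments of order greater than two, the invariant Radon measure is unique up to a constant, and its construction from ladder epochs is classical \cite{BBE,BDM}. Lemma~\ref{lem:collapse} identifies the multiple of it that appears in the limits. We have not used uniqueness.
\end{remark}

\section{Examples and the moment condition}\label{sec:ex}

We first apply the theorems to the walk mentioned in the introduction, then remove the centering, and finally examine (A2).

\subsection{A walk with four steps}

Let $d=1$ and let $\mu$ be uniform on the maps $2x$, $x/2$, $x+1$, $x-1$, which generate the Baumslag--Solitar group $BS(1,2)$. This law has no density and its translations take both signs. Here $\check\mu=\mu$, $c=0$, $h=\gamma_+=\log2$ and $\sigma^2=h^2/2$. Let $\nu'=\nu/\log2$, which by \eqref{eq:nu} is the mean occupation measure of a stationary cycle between two collapses. For $\phi\in C_c(\R)$, Theorems~\ref{thm:chain} and~\ref{thm:group} give
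\begin{align*}
\sqrt n\,E\phi(X^x_n)&\to\frac{2}{\sqrt\pi}\,\nu'(\phi),\\
n^{3/2}E[\phi(Y_n);\,S_n=0]&\to\frac{4}{\sqrt\pi}\iint\phi(u-v)\,\nu'(du)\nu'(dv).
\end{align*}

\subsection{Walks that are not centered}

Keep (A3), and replace (A1) and (A2) by the assumption that, for some $t\in\R$,
\[
\rho=EA^t<\infty,\qquad E[A^t\xi]=0,\qquad0<E[A^t\xi^2]<\infty,\qquad E[A^t(\log^+|B|)^2]<\infty .
\]
Then $\mu_t(da,db)=\rho^{-1}a^t\mu(da,db)$ satisfies (A1)--(A3). Since $(a,b)\mapsto a^t$ is multiplicative, $\mu^{*n}(f)=\rho^n\mu_t^{*n}(a^{-t}f)$. Writing $\Gamma_{t,n}$ for the measure \eqref{eq:limit} of $\mu_t$, we obtain
\[
\rho^{-n}n^{3/2}\mu^{*n}(f)-\Gamma_{t,n}(a^{-t}f)\to0,\qquad f\in C_c(G).
\]
If $\mu$ has compact support, $P(A<1)>0$ and $P(A>1)>0$, then the minimizer $t$ of $EA^t$ has the required properties. So the local limit theorem holds for every compactly supported law that charges both contractions and expansions and has no common fixed point.

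\subsection{Heavy-tailed translations}

Assume (A1), let $d=1$, and let $B\ge1$ be independent of $A$ with
\[
y^2P(\log B>y)\to\infty\qquad\text{as }y\to\infty .
\]
This is compatible with $\log B$ having all moments of order less than two. We show that $\sqrt n\,P(Y_n\le e^M)\to0$ for every $M\ge0$. Thus the conclusion of Theorem~\ref{thm:chain} fails with any nonzero limit, and the exponent in (A2) cannot be lowered.

If $Y_n\le e^M$, then $\bar S_{n-1}\le M$ and $\log B_j\le M-S_{j-1}$ for all $j\le n$. Fix $u>0$. The maximal inequality for the martingale $V(M-S_j)1\{\bar S_j\le M\}$ gives
\[
P\Big(\bar S_{n-1}\le M,\ \max_{j<n}(M-S_j)>u\sqrt n\Big)\le\frac{V(M)}{V(u\sqrt n)} .
\]
If instead $\max_{j<n}(M-S_j)\le u\sqrt n$, then $\log B_j\le u\sqrt n$ for all $j\le n$. By independence and Lemma~\ref{lem:bounds}(a), this case has probability at most
\[
Cn^{-1/2}\exp\{-nP(\log B>u\sqrt n)\}=o(n^{-1/2}).
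\]
Hence $\limsup_n\sqrt n\,P(Y_n\le e^M)\le V(M)/u$, and the claim follows as $u\to\infty$.

\end{document}
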